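# Infinite Stability and Phase Transitions under $U(1)$ Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random field with uniformly distributed direction destroys the magnetization of the XY model in dimensions $d\le4$. Yuan and Crawford asked whether a bilayer XY model with such disorder in its interlayer coupling can still have a finite temperature transition in low dimensions, and whether it can be infinitely stable. We answer both questions affirmatively in every $d\ge2$, for interactions of large but finite range. At strong disorder the layers become spontaneously inequivalent: one is locally coherent and the other absorbs the disorder. This order survives at arbitrarily large disorder strength, up to a temperature that approaches the mean-field critical temperature of the clean model as the range grows. We also prove that the single-layer random field XY model, again with large finite range, has a first-order transition in every $d\ge3$, including $d=3,4$.

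## 1. Introduction

### 1.1 The Finite-Range XY Model

Fix $d\ge2$ and an integer $R\ge1$, and let $\Lambda$ be a large $d$-dimensional discrete torus. Each site carries a spin $\sigma_x=e^{i\theta_x}$, and the clean Hamiltonian is
$$
\mathcal H^{\rm XY}(\theta)=-\frac12\sum_{x,y}J_{xy}\cos(\theta_x-\theta_y),\qquad J_{xy}=\frac{\mathbf 1\{\|x-y\|_\infty\le R\}}{(2R+1)^d}.
$$
The range $R$ will be large, but it stays fixed as the volume tends to infinity. The local magnetization is $M_x=(J\sigma)_x=\sum_yJ_{xy}\sigma_y$.

Write $T=1/\beta$, and let $I_0$ be the modified Bessel function. In mean-field theory the magnetization $m_\beta$ is the minimizer over $t\ge0$ of
$$
\varphi_\beta(t)=\tfrac12t^2-T\log I_0(\beta t).
$$
It is positive exactly when $\beta>2$.

### 1.2 Quenched Disorder

Let $(\alpha_x)$ be i.i.d. uniform angles. We write $\mathbb E$ for the average over $\alpha$ and $\langle\cdot\rangle$ for the Gibbs expectation. The random field XY (RFXY) model is
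$$
\mathcal H^{\rm RFXY}(\theta)=\mathcal H^{\rm XY}(\theta)-h\sum_x\cos(\theta_x-\alpha_x).\tag{1}
$$
The Imry–Ma phenomenon [IM75, AW90] excludes a spontaneous magnetization when $d\le4$; see [DHP24] for quantitative versions. Whether some other transition takes place in three dimensions has long been debated [GH96, TT06].

Yuan and Crawford [YC25] studied the bilayer model
$$
\mathcal H(\theta^+,\theta^-)=\mathcal H^{\rm XY}(\theta^+)+\mathcal H^{\rm XY}(\theta^-)-h\sum_x\cos(\theta_x^+-\theta^-_x-\alpha_x)\tag{2}
$$
with short-range couplings and $\alpha_x\in\{0,\pi\}$. They call a system *infinitely stable* if it orders at arbitrarily large $h$, below a temperature independent of $h$. They proved this property in $d\ge3$ for an effective Hamiltonian that approximates (2). Their order is perpendicular to the random field, so it needs the disorder to be confined to one axis.

Their Open Question 2 concerns uniformly distributed $\alpha_x$, where no perpendicular direction exists and Ginibre's inequality is unavailable. It asks whether (2) can still be infinitely stable and, more importantly, whether it can have a finite temperature transition in the dimensions covered by Imry–Ma.

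### 1.3 Main Results

For every $\alpha$, the Hamiltonian (2) is invariant under
$$
\iota:(\theta^+,\theta^-)\mapsto(-\theta^-,-\theta^+).
$$
The *layer polarization* $\Pi_x=|M^+_x|-|M^-_x|$ is a local observable that is odd under $\iota$.

**Theorem 1.1 (Infinite Stability under $U(1)$ Disorder).** *Consider the bilayer (2) in $d\ge2$, and let $\kappa>0$. There are $R_0,h_0$ such that for each $R\ge R_0$, along a sequence of tori $\Lambda\nearrow\mathbb Z^d$,*
$$
\big|\,\mathbb E\langle\Pi_x\Pi_y\rangle-m_\beta^2\,\big|\le\kappa\qquad\text{for all }x,y\in\Lambda,\quad h\ge h_0,\quad\beta\ge1 .
$$
*If $m_\beta^2>\kappa$, then for almost every $\alpha$ there are two Gibbs states on $\mathbb Z^d$, exchanged by $\iota$, in which the spatial average of $\Pi$ has opposite signs.*

The theorem concerns the Hamiltonian (2) itself, and it gives true long-range order (LRO) even in $d=2$. Since $\kappa$ is arbitrary, LRO extends to any prescribed temperature below $1/2$ once $R$ and $h$ are large. Above $1/2$ the polarization vanishes as $R\to\infty$.

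The single layer has no exact spin symmetry, but it also has a transition. Let
$$
f(\beta,h)=\lim_{\Lambda\nearrow\mathbb Z^d}\frac{T}{|\Lambda|}\log\int e^{-\beta\mathcal H^{\rm RFXY}}\prod_x\frac{d\theta_x}{2\pi}.
$$
It is standard that this limit exists in $L^1$, is deterministic, and is convex in $h$. The constants $h_*\approx0.60$ and $m_*\approx0.87$ are defined in Proposition 2.2.

**Theorem 1.2 (Phase Transition in the RFXY Model).** *Let $d\ge3$ and $\kappa>0$. There are $R_0,\beta_0$ such that for all $R\ge R_0$ and $\beta\ge\beta_0$ there is $h_c\in[h_*-\kappa,h_*+\kappa]$ with*
$$
\partial_h^+f(\beta,h_c)-\partial_h^-f(\beta,h_c)\ge\frac{m_*^2}{2h_*}-\kappa .
$$

Thus the three-dimensional RFXY model with isotropic disorder has a line of first-order transitions at positive temperature. Both theorems require large $R$. The nearest-neighbor models are not covered, and nothing is claimed about quasi-LRO.

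### 1.4 Background

Our coarse-graining follows Lebowitz and Penrose [LP66]. For clean systems, transitions at large finite range were obtained by contour methods in [CP96, LMP99, GM07], and by reflection positivity in [BCC06]. Crawford [Cra11] treated the XY model of large range in a weak uniaxial random field.

The mean-field input is elementary. The discontinuity of the mean-field RFXY transition is known in physics [Sax81]. At $h=\infty$, the bilayer is a two-pattern version of the phasor Hopfield network [Noe88], and choosing a layer corresponds to retrieving a pattern.

Imry and Wortis [IW79] predicted that first-order transitions survive weak disorder in $d\ge3$. The proofs of order in [BK88, DZ24, CZLZ25] use a symmetry that relates the phases in law. The two phases in Theorem 1.2 have no such symmetry. One of them is a locally ordered random field magnet, for which neither a cluster expansion nor decay of correlations is known. We therefore bound its free energy by covering space with pieces of independent samples, as in Matheron's dead leaves model [Mat68].

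The other borrowed ingredients are:

- Shearer's entropy inequality [CGFS86];
- the coarse-graining of Fisher, Fröhlich and Spencer [FFS84], used in an entropic form similar to [AAV18];
- the conditional free energies of Aizenman and Wehr [AW90];
- averaging over a branch cut, as in [DI03].

## 2. Heuristics and Mean-Field Theory

We treat both models together. A spin $\sigma_x$ lies in $\mathbb C$ or $\mathbb C^2$, with the real inner product, and $\mathbb D$ is the closed unit disc or bidisc. Let $\phi$ denote $\theta$ for the single layer and $\theta^+-\theta^-$ for the bilayer. Let $\pi_\alpha$ be the single-site probability measure with density $e^{\beta h\cos(\phi-\alpha)}/I_0(\beta h)$. The Gibbs measure is proportional to
$$
\exp\Big(\frac\beta2\sum_{x,y}J_{xy}\,\sigma_x\cdot\sigma_y\Big)\prod_x\pi_{\alpha_x}(d\sigma_x).\tag{3}
$$
For $y\in\mathbb D$ put
$$
\psi_\alpha(y)=T\log\int e^{\beta y\cdot\sigma}\pi_\alpha(d\sigma),\qquad\Phi(y)=\tfrac12|y|^2-\mathbb E\psi_\alpha(y).
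$$
The function $\psi_\alpha$ is convex and its gradient lies in $\mathbb D$, so $\Phi$ is 3-Lipschitz. Changing $\alpha$ only rotates one component of the spin, so $\psi_\alpha(y)$ is 1-Lipschitz in $\alpha$.

The minimizers of $\Phi$ will lie near two orbits $O^\pm$, with a radius $\mu>0$ and the following parametrizations:
$$
\begin{aligned}
\text{bilayer:}&\quad o_+(\vartheta)=(\mu e^{i\vartheta},0),&&o_-(\vartheta)=(0,\mu e^{i\vartheta}),\\
\text{single layer:}&\quad o_+(\vartheta)=\mu e^{i\vartheta},&&o_-(\vartheta)=0 .
\end{aligned}
$$

### 2.1 The Bilayer at Strong Disorder

At $h=\infty$ we have $\sigma^-_x=e^{-i\alpha_x}\sigma_x^+$. If one layer is aligned, the other is completely scrambled. The system could instead share the disorder between the layers, but this turns out to cost more. Define
$$
\Phi^\infty_T(y)=\tfrac12|y|^2-T\,\mathbb E\log I_0\big(\beta|y^++e^{i\alpha}y^-|\big),\qquad g_T=\Phi_T^\infty-\min\Phi_T^\infty .
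$$
At $T=0$ we read $T\log I_0(\beta t)$ as $t$. Then $g_T(y)$ is jointly continuous for $T\in[0,1]$ and $y\in\mathbb D$, and it is $\iota$-invariant.

**Proposition 2.1.** *The zero set of $g_T$ is $O^+\cup O^-$ with $\mu=m_\beta$. Moreover, $\sup_{\mathbb D}|\Phi-\Phi_T^\infty|\le Ch^{-1/2}$ for $\beta,h\ge1$.*

*Proof.* We have $\log I_0(\sqrt v)=\sum_k\log(1+v/j_k^2)$, where $j_k$ are the positive zeros of $J_0$. This function of $v$ is strictly concave, as is $\sqrt v$. Since $\mathbb E|y^++e^{i\alpha}y^-|^2=|y|^2$, Jensen's inequality gives $\Phi_T^\infty(y)\ge\varphi_\beta(|y|)$, with equality exactly when $y^+y^-=0$. The function $\varphi_\beta(\sqrt v)$ is strictly convex, so $m_\beta$ is its unique minimizing radius. This proves the first claim.

Let $\chi$ have density proportional to $e^{\beta h\cos\chi}$ on $(-\pi,\pi]$. Then
$$
\psi_\alpha(y)=T\log\mathbb E_\chi I_0\big(\beta|y^++e^{i(\alpha+\chi)}y^-|\big).
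$$
Because $\log I_0$ is 1-Lipschitz, setting $\chi=0$ changes this by at most $T\log\mathbb E_\chi e^{\beta|\chi|}$. That quantity is at most $Ch^{-1/2}$, since $\chi$ is sub-Gaussian on the scale $(\beta h)^{-1/2}$. ∎

This explains how the bilayer escapes the Imry–Ma argument. On $O^\pm$ one layer has no magnetization, so there is no relative phase for the disorder to pin.

### 2.2 The Single Layer

As $T\to0$, the function $\Phi$ converges, uniformly for $h\le2$, to
$$
\Phi_h(y)=\tfrac12|y|^2-\mathbb E|y+he^{i\alpha}|+h .
$$

**Proposition 2.2.** *There are $h_*,m_*\in(0,1]$ such that $\Phi_{h_*}\ge0$, with zero set $\{0\}\cup\{|y|=m_*\}$.*

*Proof.* Put $\Psi(t)=\mathbb E|t+e^{i\alpha}|$ and $q(t)=(\Psi(t)-1)/t^2$, so that $q\le1/2$. With $t=|y|/h$ we have $\Phi_h(y)=ht^2(h/2-q(t))$. It suffices to show that $q$ has a unique maximizer $t_*>0$. We then take $h_*=2q(t_*)$ and $m_*=h_*t_*$, and criticality gives $m_*=\Psi'(t_*)\le1$.

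For $t\le1$, Parseval's identity gives $\Psi(t)=\sum_k\binom{1/2}{k}^2t^{2k}$. Hence $q$ increases on $(0,1]$.

The function $\Psi$ is $C^1$, with $\Psi(t)=t\Psi(1/t)$ and $\Psi(1)=4/\pi$. It follows that $\Psi'(1)=2/\pi$. For $v\in(0,1]$ we have $q(1/v)=v\Psi(v)-v^2$. The derivative of this expression is convex in $v$, equals $1$ at $v=0$, and equals $6/\pi-2<0$ at $v=1$. It therefore changes sign exactly once. ∎

At $h_*$, a locally magnetized state competes with the state in which each spin follows its own field. Imry–Ma scrambles the direction of $M_x$ at long distances, but it places no restriction on the modulus. We will show that $|M_x|$ has LRO.

### 2.3 Open Questions

**Open Question 1.** Is the nearest-neighbor bilayer on $\mathbb Z^3$ polarized at strong disorder?

**Open Question 2.** In $d\ge3$, does the phase of the coherent layer in Theorem 1.1 have LRO? The disorder preserves the common rotation of both layers, so Imry–Ma does not forbid this.

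**Open Question 3.** Does the phase below $h_c$ in Theorem 1.2 have quasi-LRO in $d=3$?

## 3. Definitions and Preliminaries

### 3.1 Contour Models

Let $N$ be a power of $4$, let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$, and put $V=N^d$. The points of $\mathbb T$ are called *cells*. Distances are in the sup norm, and *edges* are nearest-neighbor pairs. For $D\subseteq\mathbb T$, let $D^{(k)}$ be the set of cells at distance greater than $k$ from $D^c$, and put $\partial D=D\setminus D^{(5)}$.

**Definition 3.1.** In a *contour model*, each cell carries:

- a letter $\xi_i$ from a finite alphabet $\mathcal A$, which contains two distinguished letters $\pm$;
- a hidden variable $u_i\in[0,1]$;
- i.i.d. disorder $\omega_i$.

The Gibbs measure has density proportional to $e^{-bH}$ with respect to counting measure times Lebesgue measure, where $H=\sum_i(U_i+W_i)$. The terms $U_i,W_i$ are bounded functions of $(\xi,u,\omega)$ within distance $1$ of $i$. Each cell also has a *label* $\ell_i(\xi)\in\{+1,-1,0\}$. All of these data are translation covariant.

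The model has *parameters* $(\epsilon,K,\delta)$ if the following hold.

**(C1)** We have $U_i\ge0$, and $U_i\ge1$ if $\ell_i=0$. If $\xi\equiv+$ or $\xi\equiv-$ within distance $1$ of $i$, then $U_i=0$. The endpoints of an edge never have opposite labels.

**(C2)** For all $D$, $s=\pm$ and $\xi$, there is $\tilde\xi$, equal to $\xi$ on $D^{(4)}$ and to $s$ outside $D^{(2)}$, such that for all $u,\omega$,
$$
\sum_iU_i(\tilde\xi)\le\sum_{i\in D}U_i(\xi)+\epsilon|\partial D|+K\,|\{i\in\partial D:\ell_i(\xi)\ne s\}| .
$$

**(C3)** We have $b^{-1}\log|\mathcal A|\le\delta$. There are $w_i=w(\omega_i)\ge0$ with $\mathbb Ee^{(w_i/\delta)^2}\le2$ and $|W_i|\le\bar w_i:=\sum_{|j-i|\le1}w_j$.

Condition (C2) says that a phase can be cut cheaply along any surface. It allows a continuum of ground states within one phase.

Define
$$
F^s_D(\omega)=\frac1b\log\sum_{\xi\equiv s\text{ outside }D^{(2)}}\int\exp\Big(-b\sum_{i\in D^{(1)}}(U_i+W_i)\Big)\,du .
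$$
This depends only on the disorder in $D$. Also $F^s_\emptyset=0$, and $F:=F_{\mathbb T}^s$ is $b^{-1}$ times the logarithm of the full partition function.

Let $D,D'\subseteq B$ be disjoint. Restrict the sum defining $F^s_B$ to configurations equal to $s$ outside $D^{(2)}\cup D'^{(2)}$. By (C1) and (C3),
$$
F_B^s\ge F_D^s+F^s_{D'}-\sum_{i\in B^{(1)}\setminus(D^{(1)}\cup D'^{(1)})}\bar w_i .\tag{4}
$$

**Definition 3.2.** The model is *symmetric* if $F_D^+=F_D^-$ for all $D$ and $\omega$. It is *regular* if replacing one $\omega_j$ by $\omega_j'$ changes each $U_i+W_i$ by at most $w(\omega_j)+w(\omega'_j)$.

We write $\mathbf P,\mathbf E$ for the joint law of the disorder and a Gibbs sample. This law is translation invariant.

### 3.2 Entropy and Isoperimetry

Let $\operatorname{Ent}$ denote Shannon entropy.

**Lemma 3.3.**

*(a) Let $(Y_a)$ be finitely many random variables with $\mathbf Ee^{Y_a}\le1$, and let $\mathbf a$ be any random index. Then $\mathbf EY_{\mathbf a}\le\operatorname{Ent}(\mathbf a)$.*

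*(b) If $X\subseteq Y$ are random finite sets, then $\operatorname{Ent}(X\mid Y)\le t\,\mathbf E|X|+e^{-t}\,\mathbf E|Y|$ for all $t\ge0$.*

*Proof.* (a) Let $q$ be the law of $\mathbf a$. By Jensen's inequality, $\mathbf E[Y_{\mathbf a}+\log q(\mathbf a)]\le\log\sum_aq(a)\mathbf Ee^{Y_a}\le0$.

(b) Relative entropy is nonnegative. Apply this to the conditional law of $X$ and the law $e^{-t|X|}(1+e^{-t})^{-|Y|}$. ∎

We also use the edge-isoperimetric inequality for grids [BL91]. Take a box in $\mathbb Z^d$ whose side lengths differ by a factor of at most $2$. If it is split into two parts with at least $v$ points each, then at least $c\,v^{(d-1)/d}$ of its edges join the two parts.

## 4. The Two Phases Do Not Mix

**Theorem 4.1.** *There is $\epsilon=\epsilon(d)>0$ with the following property. For all $K,\kappa>0$ there are $\delta>0$ and $N_0$ such that every contour model with parameters $(\epsilon,K,\delta)$ and $N\ge N_0$ satisfies*
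$$
\mathbf P(\ell_i\ell_j=1)\ge1-\kappa\qquad\text{for all }i,j\in\mathbb T,
$$
*provided that it is symmetric and $d\ge2$, or regular and $d\ge3$.*

The proof splits the torus along its large contours and shows that the free energy of the pieces does not compensate for the cost of those contours.

In this section $C,c$ depend only on $d$, and $C_\eta$ may also depend on a small parameter $\eta$. We choose $\epsilon$ first, then $\eta=\eta(K,\kappa)$, and then $\delta$. We may assume $\kappa<1$.

Put $\bar F=\mathbb EF/V$. The configuration $\xi\equiv+$ gives $\bar F\ge-C\delta$. The Gibbs measure has entropy at most $V\log|\mathcal A|$, so $\bar F\le-\mathbf EU_0+C\delta$. Hence
$$
\bar F\ge-C\delta,\qquad\mathbf P(\ell_0=0)\le\mathbf EU_0\le C\delta .\tag{5}
$$
Suppose that the theorem fails for a pair $i_0,j_0$. For small $\delta$ we then have
$$
\mathbf P(\ell_{i_0}\ell_{j_0}=-1)\ge\kappa/2,\qquad\mathbf P(\ell_0=s)\ge\kappa/4\quad(s=\pm).\tag{6}
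$$

### 4.1 Large Contours

Join two cells with label $0$ if their distance is at most $5$. The resulting components are the *contours*. The *size* of a contour is one plus its diameter, so a contour of size $m$ has at least $m/5$ cells.

Let $\rho_m$ be the probability that $0$ belongs to a contour of size at least $m$. Let $n$ be the smallest power of two with $n\le\sqrt N$ and $\rho_n>\eta n^{-d}$. If there is none, put $n=\sqrt N$.

Call a contour *large* if its size is at least $n$, and *small* otherwise. Let $\Gamma$ be the union of the large contours and $\bar\Gamma$ its 5-neighborhood. Put $\rho=\rho_n$, so that $\mathbf E|\Gamma|=\rho V$.

**Lemma 4.2.** *There is a partition $\mathbb T=A^+\cup A^-\cup\Gamma$, depending covariantly on $\xi$, such that for $s=\pm$:*

*(i) every boundary edge of $A^s$ has an endpoint in $\Gamma$;*

*(ii) $\ell=s$ on $A^s\cap\bar\Gamma$;*

*(iii) $\mathbf P(0\in A^s,\ \ell_0\ne s)\le C\eta$.*

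*Proof.* Let $P=\{\ell=+1\}$. Each boundary edge of $P$ has exactly one endpoint with label $0$. Assign the edge to the contour of that endpoint. Boundary edges on a common plaquette are assigned to the same contour. So the edges assigned to a contour $\gamma$ meet every plaquette an even number of times.

A small contour $\gamma$ lies in a box whose side is at most its size. Since $d\ge2$, the complement of this box is connected, and the edges assigned to $\gamma$ form the edge boundary of a subset $I_\gamma$ of the box.

Let $A$ be the symmetric difference of $P$ and all the sets $I_\gamma$. Put $A^+=A\setminus\Gamma$ and $A^-=A^c\setminus\Gamma$. The boundary edges of $A$ are those assigned to large contours, which gives (i).

The 5-neighborhood of a large contour is connected and meets no other contour. Thus it contains no boundary edge of any $I_\gamma$. It is too large to lie inside $I_\gamma$, so it is disjoint from $I_\gamma$. This gives (ii).

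The event in (iii) requires $0$ to lie in the box of a small contour. The expected number of contours with size in $[m,2m)$ is at most $5\rho_mV/m$. The event therefore has probability at most
$$
\sum_{m<n,\ m\text{ dyadic}}(2m)^d\,\frac{5\rho_m}m\le C\eta .\qquad∎
$$

By (i), any cell within distance $5$ of both $A^s$ and its complement belongs to $\bar\Gamma$. In particular $\partial A^s\subseteq\bar\Gamma$.

Suppose that $\rho\le\eta n^{-d}$, which forces $n=\sqrt N$. A fixed shortest path from $i_0$ to $j_0$ then meets $\Gamma$ with probability at most $dN\rho\le d\eta$. If it avoids $\Gamma$, both cells lie in the same $A^s$. By (iii), this contradicts (6) for small $\eta$. Using (iii) and (6) once more, we conclude that
$$
\rho>\eta n^{-d},\qquad\rho V\ge\eta V^{1/2},\qquad p_s:=\mathbf P(0\in A^s)\ge\kappa/8 .\tag{7}
$$

### 4.2 The Entropy of the Partition

Put $\bar k=\log_2N$. For $0\le k\le\bar k$, let $\Gamma_k$ be the set of dyadic cubes of side $2^k$ that meet $\Gamma$.

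**Lemma 4.3.** *We have*
$$
\operatorname{Ent}(\Gamma_k)\le\log2+C_\eta\rho V2^{-k/2},\qquad\operatorname{Ent}(A^+,A^-)\le C_\eta\rho V,\qquad\mathbf E\sum_{i\in\bar\Gamma}\bar w_i\le C_\eta\delta\rho V .
$$

*Proof.* A contour $\gamma$ can be traversed in $2|\gamma|$ steps of length at most $5$. It therefore meets at most $C(1+|\gamma|2^{-k})$ cubes of side $2^k$. Together with (7), this gives
$$
\mathbf E\#\Gamma_k\le\min\Big\{C\rho V\big(2^{-k}+n^{-1}\big),\ \eta^{-1}\rho V(n2^{-k})^d\Big\}\le C_\eta\rho V2^{-k/2},
$$
where the second entry is the total number of cubes bounded using (7). For the last step, use the first entry if $2^k\le n^2$ and the second otherwise.

To describe $\Gamma_k$, use one bit for $\Gamma_{\bar k}$ and $2^d$ bits for each cube in $\Gamma_{k'}$ with $k'>k$. This proves the first bound.

Given $\Gamma=\Gamma_0$, the partition is determined by one bit for each cell of $\bar\Gamma$, and by one further bit if $\Gamma$ is empty. By (7) we have $1\le\eta^{-1}\rho V$, so the second bound follows.

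For the third, apply Lemma 3.3(a) to $Y_a=\sum_{i\in a}(w_i/\delta-C)$, with $\mathbf a$ the 6-neighborhood of $\Gamma$. ∎

### 4.3 The Free Energy of Each Phase

Let $\mathcal G$ be the $\sigma$-algebra generated by $(\omega,A^+,A^-)$. For a $\mathcal G$-measurable set $D$, let $S(D)$ be the entropy of the conditional law of $(\xi,u)_D$ given $\mathcal G$. It is taken relative to counting measure times Lebesgue measure, and it is finite. Define
$$
\bar F^s=\frac1V\,\mathbf E\Big[b^{-1}S(A^s)-\sum_{i\in A^s}(U_i+W_i)\Big].
$$
The Gibbs variational identity and the chain rule give
$$
\mathbb EF=-\mathbf EH+b^{-1}\big(\mathbf ES(\mathbb T)+\operatorname{Ent}(A^+,A^-\mid\omega)\big).
$$
Now use $S(\mathbb T)\le S(A^+)+S(A^-)+|\Gamma|\log|\mathcal A|$, the bound $U_i\ge1$ on $\Gamma$, and Lemma 4.3. Since $b^{-1}\le2\delta$, we obtain
$$
\bar F\le\bar F^++\bar F^--\rho\,(1-C_\eta\delta).\tag{8}
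$$

**Lemma 4.4.** *For every deterministic $B\subseteq\mathbb T$,*
$$
\mathbf EF^s_{B\cap A^s}(\omega)\ge|B|\bar F^s-|B|\,\rho\,(C\epsilon+C_\eta\delta)-|\partial B|\,(\epsilon p_s+CK\eta+C\delta).
$$

*Proof.* Put $D=B\cap A^s$. We first prove Shearer's inequality in the form
$$
\mathbf ES(D)\ge\frac{|B|}V\,\mathbf ES(A^s).\tag{9}
$$
Order the cells and write $S(A^s)=\sum_{i\in A^s}S_i$ by the chain rule. Conditioning reduces entropy, so $S(B'\cap A^s)\ge\sum_{i\in B'\cap A^s}S_i$ for every $B'$. Average this over the translates $B'$ of $B$ and use translation invariance. This gives (9). The energy term in $\bar F^s$ satisfies the analogue of (9) with equality.

Next apply (C2) to $D$. Use the conditional law of $(\tilde\xi,u)_D$ given $\mathcal G$ as a trial state for $F_D^s$. We can recover $\xi_D$ from $\tilde\xi_D$ and $\xi_{\partial D}$, so this state has entropy at least $S(D)-|\partial D|\log|\mathcal A|$. The terms $W_i$ with $i\in D^{(5)}$ are unchanged. Therefore
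$$
\mathbf EF^s_D\ge|B|\bar F^s-\mathbf E\sum_{i\in\partial D}\big(\epsilon+\delta+2\bar w_i+K\mathbf 1\{\ell_i\ne s\}\big).
$$
Finally, $\partial D\subseteq(B\cap\partial A^s)\cup(\partial B\cap A^s)$. On the first set we use Lemma 4.2(ii), Lemma 4.3 and translation invariance. On the second we use Lemma 4.2(iii). ∎

*Proof of Theorem 4.1 in the symmetric case.* By (4) and symmetry,
$$
F\ge F^+_{A^+}+F^-_{A^-}-\sum_{i\in\bar\Gamma}\bar w_i .
$$
Lemma 4.4 with $B=\mathbb T$, together with Lemma 4.3, gives $\bar F\ge\bar F^++\bar F^--\rho(C\epsilon+C_\eta\delta)$. Since $\rho>0$, this contradicts (8) when $\epsilon$ and $\delta$ are small. ∎

### 4.4 The Disorder Selected by a Phase

From now on the model is regular and $d\ge3$. Fix $s$, and write $A=A^s$ and $p=p_s$. The set $A$ depends on $\omega$, so the disorder inside it is biased. The next lemma bounds the effect of this bias.

Let $\omega'$ be an independent copy of the disorder. Let $\hat\omega$ equal $\omega$ on $A$ and $\omega'$ elsewhere.

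**Lemma 4.5.** *Let $B$ be a random set, independent of everything else, with $\mathbf P(i\in B)=q$ for all $i$. Then*
$$
\mathbf EF_B^s(\hat\omega)\le\mathbf EF^s_B(\omega)+C_\eta\delta\sqrt q\,\rho V .
$$

*Proof.* For $0\le k\le\bar k$, let $A_k$ be the union of the dyadic cubes of side $2^k$ that have more than half of their cells in $A$. Thus $A_0=A$. Put $A_{\bar k+1}=\emptyset$.

For $k<\bar k$, let $\Delta_k$ be the set of cubes of side $2^k$ contained in $A_k\triangle A_{k+1}$. The parent of such a cube has at least $2^{kd}/2$ cells in $A$ and at least $2^{kd}/2$ outside $A$. By isoperimetry and Lemma 4.2(i), the parent contains at least $c2^{k(d-1)}$ cells of $\Gamma$. Hence
$$
\mathbf E\#\Delta_k\le C\rho V2^{-k(d-1)},\qquad\mathbf E|A_k\triangle A_{k+1}|\le C\rho V2^k .\tag{10}
$$

Put $k'=\min(4k+1,\bar k)$. Every cube of $\Delta_k$ lies in a cube of $\Gamma_{k'}$. Given $\Gamma_{k'}$, this leaves at most $2^{(3k+1)d}|\Gamma|$ candidates. Lemma 3.3(b) with $t=C(k+1)$ gives
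$$
\operatorname{Ent}(\Delta_k)\le\operatorname{Ent}(\Gamma_{k'})+C(k+1)4^{-k}\rho V\le C_\eta\rho V2^{-3k/2}.
$$
Here we used $d\ge3$, Lemma 4.3, and $\operatorname{Ent}(\Gamma_{\bar k})\le\log2\le\eta^{-1}\rho VN^{-3/2}$.

The pair $(A_k,A_{k+1})$ is determined by $A_{\bar k}\in\{\emptyset,\mathbb T\}$ and the sets $\Delta_l$ with $l\ge k$. Therefore
$$
\operatorname{Ent}(A_k,A_{k+1})\le C_\eta\rho V2^{-3k/2}.\tag{11}
$$

Now condition on $B$. For deterministic $a\subseteq\mathbb T$, put $G_a=\mathbb E[F_B^s\mid\omega_a]$. Then $\mathbf EF_B^s(\hat\omega)=\mathbf EG_A$ and $G_\emptyset=\mathbb EF_B^s$.

The difference $G_a-G_{a\cap a'}$ is a sum of martingale increments indexed by $i\in B\cap(a\setminus a')$. By regularity, the increment at $i$ is bounded in absolute value by $3^d(w_i+\mathbb Ew_i)$. So it is conditionally sub-Gaussian on the scale $\delta$. The same holds with $a$ and $a'$ exchanged. By Cauchy–Schwarz,
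$$
\mathbb Ee^{t(G_a-G_{a'})}\le\exp\big(Ct^2\delta^2|B\cap(a\triangle a')|\big).
$$
Apply Lemma 3.3(a) with the random index $(A_k,A_{k+1})$, average over $B$, and optimize in $t$. The result is
$$
\mathbf E\big(G_{A_k}-G_{A_{k+1}}\big)\le C\delta\Big(q\,\mathbf E|A_k\triangle A_{k+1}|\ \operatorname{Ent}(A_k,A_{k+1})\Big)^{1/2}.
$$
For $k<\bar k$, (10) and (11) bound this by $C_\eta\delta\sqrt q\,\rho V2^{-k/4}$. For $k=\bar k$ it is at most $C\delta\sqrt{qV}$, which is at most $C_\eta\delta\sqrt q\,\rho V$ by (7). Summing over $k$ proves the lemma. ∎

### 4.5 Covering the Torus with One Phase

*Proof of Theorem 4.1 in the regular case.* Let $B_0=\mathbb T$, and let $B_j$ be the set left uncovered by $j$ independent copies of $A$. These copies are taken independent of $(\xi,u,\omega,\omega')$. Then
$$
q_j:=\mathbf P(i\in B_j)=(1-p)^j,\qquad\mathbf E|\partial B_j|\le Cj(1-p)^{j-1}\rho V .
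$$
The second bound holds because a cell of $\partial B_j$ lies in $\bar\Gamma$ for one of the copies and is uncovered by the other $j-1$.

Put $x_j=\mathbf EF^s_{B_j}(\omega)$. Then $x_0=V\bar F$, and $x_j\to0$ because $B_j$ is eventually empty. By (4),
$$
F^s_{B_j}(\hat\omega)\ge F^s_{B_j\cap A}(\omega)+F^s_{B_j\setminus A}(\omega')-\sum_{i\in B_j\cap\bar\Gamma}\big(\bar w_i(\omega)+\bar w_i(\omega')\big).
$$
The set $B_j\setminus A$ is independent of $\omega'$ and has the law of $B_{j+1}$. Taking expectations and using Lemmas 4.3–4.5, we get
$$
x_j-x_{j+1}\ge q_jV\bar F^s-\rho V\Big[C\epsilon q_j+C_\eta\delta\sqrt{q_j}+Cj(1-p)^{j-1}(\epsilon p+CK\eta+C\delta)\Big].
$$
Sum over $j\ge0$, using
$$
\sum_jq_j=\frac1p,\qquad\sum_j\sqrt{q_j}\le\frac2p,\qquad\sum_jj(1-p)^{j-1}=\frac1{p^2}.
$$
Multiplying by $p/V$ and recalling that $p\ge\kappa/8$ gives
$$
\bar F^s\le p_s\bar F+\rho\big(C\epsilon+CK\eta/\kappa+C_\eta\delta/\kappa\big).
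$$
Insert this into (8) for both signs. Since $p_++p_-=1-\rho$ and $\rho>0$, we obtain
$$
\bar F\le-1+C\epsilon+CK\eta/\kappa+C_\eta\delta/\kappa .
$$
Choosing $\epsilon$, $\eta$ and $\delta$ small, in that order, makes the right side less than $-1/2$. This contradicts (5). ∎

## 5. The XY Models Are Contour Models

Throughout this section $\beta\ge1$.

**Definition 5.1.** A *profile* is a 3-Lipschitz function $g:\mathbb D\to[0,\infty)$ with minimum $0$. The parameters $(\beta,h)$ are *$\nu$-close* to $g$ if
$$
\sup_{\mathbb D}|\Phi-\min\Phi-g|\le\nu^2 .
$$
A family $\mathcal F$ of profiles is *two-well* if the following hold.

- Each $g\in\mathcal F$ vanishes on $O^+\cup O^-$, for a radius $\mu(g)\le1$ that is bounded below on $\mathcal F$.
- Let $\Delta(y)$ be the distance from $y$ to $O^+\cup O^-$. For every $\lambda>0$ there is $C_\lambda$ such that $\Delta\le\lambda+C_\lambda g$ for all $g\in\mathcal F$.
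- For the bilayer, each $g$ is $\iota$-invariant.

The *type* $\varsigma(y)\in\{\pm1\}$ is the sign of the orbit nearest to $y$, with ties resolved arbitrarily.

### 5.1 Coarse-Graining

Fix $\nu\in(0,1)$, an integer $L\ge4$, and a profile $g$ to which $(\beta,h)$ is $\nu$-close. In this subsection $C$ depends only on $d$. The phrase "$R$ large" depends only on $d,\nu,L$.

Put $k=\lceil1/\nu\rceil$, $a=\lfloor R/2k\rfloor$ and $r=ka$, so that $R/4\le r\le R/2$. Let $\Lambda$ have side $NLr$. Partition it into *blocks* of side $a$, *cubes* of side $r$, and *cells* of side $Lr$. Sites in equal or adjacent cubes interact, and interacting sites lie in cubes at distance at most $4$.

The disorder $\omega_i$ consists of the angles $\alpha_x$ in cell $i$. A block is *typical* if the empirical law of its angles is within $\nu^2$ of the uniform law in 1-Wasserstein distance. A cell is typical if all its blocks are. The probability that a cell is typical tends to $1$ as $R\to\infty$.

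Let $\mathcal N$ be a $\nu$-net of $\mathbb D$ whose cardinality is bounded in terms of $\nu$. In the two-well case we require it to contain $o_\pm(0)$ and, for the bilayer, to be $\iota$-invariant. A point of $\mathcal N$ is *cheap* if it is within $\nu$ of a zero of $g$.

Given the spins, attach an independent random point $m_B\in\mathcal N$ to each block $B$:

- if $B$ is typical, choose it uniformly among the points within $5\nu$ of the block average $\bar\sigma_B$;
- otherwise, choose it uniformly from $\mathcal N$.

Let $e^{-\beta|B|P_B(m)}$ be the probability that $m_B=m$ when the spins in $B$ have law $\prod_{x\in B}\pi_{\alpha_x}$. Put
$$
X_B(m)=P_B(m)-\tfrac12|m|^2-g(m)-\min\Phi .
$$

**Lemma 5.2.** *Let $R$ be large. If $B$ is typical, then $X_B(m)\ge-C\nu$ for all $m$, and $X_B(m)\le C\nu$ for cheap $m$. If $B$ is not typical, then $|X_B|\le C$.*

*Proof.* The last claim is immediate. Suppose $B$ is typical. Put $\psi_B=|B|^{-1}\sum_{x\in B}\psi_{\alpha_x}$ and $\Phi_B(y)=\frac12|y|^2-\psi_B(y)$. Then $|\Phi_B-\Phi|\le\nu^2$. The exponential Chebyshev inequality, with tilt $m$, gives $P_B(m)\ge|m|^2-\psi_B(m)-C\nu$. This is the lower bound.

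For the upper bound, let $|m-o|\le\nu$ with $g(o)=0$. Then $\Phi_B(o)\le\min\Phi_B+3\nu^2$. Put $o'=\nabla\psi_B(o)\in\mathbb D$. Convexity of $\psi_B$ gives
$$
\Phi_B(o')\le\Phi_B(o)-\tfrac12|o'-o|^2,
$$
so $|o'-o|\le3\nu$.

Tilt the product measure by $e^{\beta|B|\,o\cdot\bar\sigma_B}$. The spins remain independent, and $\bar\sigma_B$ has mean $o'$. So $|\bar\sigma_B-m|\le5\nu$ with tilted probability at least $1/2$. Undoing the tilt gives
$$
P_B(m)\le|o|^2-\psi_B(o)+C\nu+\frac{\log(2|\mathcal N|)}{\beta|B|},
$$
which proves the upper bound. ∎

The letter $\xi_i$ is the collection $(m_B)$ of points attached to the blocks of cell $i$. The letter $\pm$ is the one with every $m_B=o_\pm(0)$. The alphabet size is bounded independently of $R$. Realize the conditional a priori law of the spins in the cell, given its letter, as a measurable function of $(\xi_i,\omega_i)$ and a uniform variable $u_i$.

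Write $m_x=m_B$ for $x\in B$, and set
$$
\mathfrak e_x=g(m_x)+\frac14\sum_yJ_{xy}|m_x-m_y|^2 .
$$
Put $X_B^*=\max(X_B,0)$ if $B$ is typical and $m_B$ is not cheap, and $X_B^*=0$ otherwise. Given a constant $\tau\ge1$, to be chosen later, define $b=\beta\tau r^d$ and
$$
\begin{aligned}
\tau r^d\,U_i&=\sum_{x\in i}\mathfrak e_x+\sum_{B\subset i}|B|X^*_B,\\
\tau r^d\,W_i&=\sum_{B\subset i}|B|(X_B-X_B^*)+\frac12\sum_{x\in i}\sum_yJ_{xy}(m_x\cdot m_y-\sigma_x\cdot\sigma_y).
\end{aligned}
$$
Expanding the squares gives
$$
bH=\beta\Big(-\frac12\sum_{x,y}J_{xy}\sigma_x\cdot\sigma_y+\sum_B|B|P_B(m_B)-|\Lambda|\min\Phi\Big).
$$
Hence the spins have exactly the law (3) under the Gibbs measure of $H$.

Let $\bar J$ be the average of $J$ over pairs of blocks. Then $\sum_y|J_{xy}-\bar J_{xy}|\le C\nu$, and the interaction with kernel $\bar J$ depends only on block averages. Lemma 5.2 now gives
$$
\tau|W_i|\le C\nu L^d\ \text{ if all cells within distance 1 of $i$ are typical},\qquad\tau|W_i|\le CL^d\ \text{ always}.\tag{12}
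$$

Let $f_\Lambda$ be $T/|\Lambda|$ times the expected logarithm of the total mass of (3).

**Lemma 5.3.** *For $R$ large,*
$$
|f_\Lambda+\min\Phi|\le C\nu,\qquad\frac1{|\Lambda|}\sum_x\mathbf E\,\mathfrak e_x\le C\nu,\qquad\frac1{|\Lambda|}\sum_x\mathbf E|M_x-m_x|\le C\sqrt\nu .
$$
*Moreover, $\mathbb E\big\langle g(M_x)+|M_x-(JM)_x|\big\rangle\le C\sqrt\nu$ for every $x$.*

*Proof.* Take $R$ so large that a cell is atypical with probability at most $\nu$, and $\log|\mathcal N|\le\nu a^d$. Setting all $m_B$ equal to one cheap point and using (12) gives $f_\Lambda+\min\Phi\ge-C\nu$. The variational identity and (12) give
$$
f_\Lambda+\min\Phi\le-\frac1{|\Lambda|}\sum_x\mathbf E\,\mathfrak e_x+C\nu .
$$
This proves the first two bounds.

Replacing $J$ by $\bar J$ shows that $\mathbf E|M_x-(Jm)_x|\le C\nu$. Also $|(Jm)_x-m_x|\le2\sqrt{\mathfrak e_x}$. This proves the third bound.

The function $g$ is Lipschitz and $J$ is a contraction in $\ell^1$, so the last claim holds on average over $x$. It holds for every $x$ because $\mathbb E\langle\cdot\rangle$ is invariant under all translations of $\Lambda$. ∎

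### 5.2 Labels and Surgery

Now let $g$ belong to a two-well family $\mathcal F$. Constants may depend on $\mathcal F$. Write $\varsigma_x=\varsigma(m_x)$ and $\Delta_x=\Delta(m_x)$. The two orbits are separated, so
$$
\varsigma_x\ne\varsigma_y\quad\Longrightarrow\quad\Delta_x+\Delta_y+|m_x-m_y|\ge c\quad\Longrightarrow\quad g(m_x)+g(m_y)+|m_x-m_y|^2\ge c'.\tag{13}
$$

**Lemma 5.4.** *Let $Q$ be a cell, or a union of two cells that share a face, and put $E=r^{-d}\sum_{x\in Q}\mathfrak e_x$. Then all but $C(E+E^{d/(d-1)})r^d$ sites of $Q$ have the same type.*

*Proof.* By (13), $\sum_{x,y\in Q}J_{xy}\mathbf 1\{\varsigma_x\ne\varsigma_y\}\le CEr^d$. Give each cube its majority type. A cube with $v$ dissenting sites contributes at least $cv$ to this sum. Two adjacent cubes of different types contribute at least $cr^d$. So at most $CEr^d$ sites disagree with their cube, and at most $CE$ adjacent pairs of cubes disagree. Now apply isoperimetry to the grid of cubes. ∎

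Put $E_i=r^{-d}\sum_{x\in i}\mathfrak e_x$ and $\tau=\lambda L^{d-1}$, where $\lambda$ is small and $L$ is large enough that $\tau\ge1$. Define $\ell_i=0$ if $E_i\ge\tau$. Otherwise let $\ell_i$ be the majority type in cell $i$.

By Lemma 5.4, the minority occupies a fraction at most $C\lambda^{d/(d-1)}$ of a cell with nonzero label. The same is true of two such cells that share a face. For small $\lambda$ these two cells therefore have the same label, and (C1) holds.

**Lemma 5.5.** *For every $\epsilon>0$ there are $\lambda,L,K$, depending only on $d,\mathcal F,\epsilon$, such that (C2) holds for all sufficiently small $\nu$.*

*Proof.* We may assume $D\ne\mathbb T$. Let $\varrho_x$ be the distance, counted in cubes, from the cube of $x$ to $D^c$. In a cell at distance $j\ge1$ from $D^c$ we have $(j-1)L<\varrho_x\le jL$.

Fix an integer $t$ with $1\le t\le L-4$. Choose $z$ uniformly in $\{2L+1,\dots,3L\}$, and independently choose $\vartheta_*$ uniformly in $[0,2\pi)$. Write the point of $O^{\varsigma_x}$ nearest to $m_x$ as $o_{\varsigma_x}(\vartheta_x)$, with $\vartheta_x\in[\vartheta_*,\vartheta_*+2\pi)$. Let $\chi_x$ be $(\varrho_x-z)/t$, truncated to $[0,1]$. Define
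$$
\hat m_x=o_{\varsigma_x}(\chi_x\vartheta_x),\qquad
\tilde m_x=\begin{cases}o_s(0),&\varrho_x\le z,\\ \hat m_x,&z<\varrho_x\le z+t,\\ m_x,&\varrho_x>z+t.\end{cases}
$$
The field $\tilde m$ is constant on blocks. It equals $o_s(0)$ outside $D^{(2)}$ and equals $m$ on $D^{(4)}$.

Every term of $\sum_x\mathfrak e_x(\tilde m)$ either vanishes or already occurs in $\sum_{x\in D}\mathfrak e_x(m)$, except for pair terms with both sites in the layer
$$
\mathcal L=\{x:z-4<\varrho_x\le z+t+4\}.
$$
This layer lies in the cells of $\partial D$. On it,
$$
|\tilde m_x-\hat m_x|\le\Delta_x+CI_x,\qquad I_x:=\mathbf 1\{\varsigma_x\ne s,\ z-4<\varrho_x\le z\}.
$$

Let $x,y\in\mathcal L$ interact. We claim that
$$
\mathbb E_{\vartheta_*}|\hat m_x-\hat m_y|^2\le C\big(t^{-2}+|m_x-m_y|+\Delta_x+\Delta_y\big).
$$
If the types differ, this follows from (13). If both sites belong to the one-point orbit, the left side is zero. Otherwise $|\hat m_x-\hat m_y|\le C/t+|\vartheta_x-\vartheta_y|$. The angular distance $\delta'$ between the two nearest points is at most $C(|m_x-m_y|+\Delta_x+\Delta_y)$. We have $|\vartheta_x-\vartheta_y|=\delta'$ unless the branch cut separates the two points, which has probability $\delta'/2\pi$. The claim follows.

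Now use $|m_x-m_y|\le t^{-2}+t^2|m_x-m_y|^2$ and $\Delta\le t^{-2}+C_tg$. After averaging over $\vartheta_*$, the new pair terms sum to at most
$$
\sum_{x\in\mathcal L}\big(Ct^{-2}+C_t\,\mathfrak e_x+CI_x\big).
$$
Under the choice of $z$, a site lies in $\mathcal L$ with probability at most $(t+8)/L$. The mean of $I_x$ is at most $4L^{-1}\mathbf 1\{\varsigma_x\ne s\}$. So a cell of $\partial D$ with label $s$ contributes, on average, at most
$$
r^d\Big(\frac{CL^{d-1}}t+\frac{C_t\tau}L+C\lambda^{\frac d{d-1}}L^{d-1}\Big)=\tau r^d\Big(\frac C{\lambda t}+\frac{C_t}L+C\lambda^{\frac1{d-1}}\Big).
$$
Choose $\lambda$ small, then $t$ large, then $L$ large, so that the last bracket is at most $\epsilon/2$. Since $\mathfrak e_x\le C$, any other cell contributes at most $K\tau r^d$ for some $K=K(\lambda,t,L)$. Fix $z$ and $\vartheta_*$ for which the total is no larger than its mean.

Finally, round the values $\tilde m_x$ with $z<\varrho_x\le z+t$ to points of $\mathcal N$. This costs at most $C\nu L^dr^d$ per cell of $\partial D$, which is at most $\epsilon\tau r^d/2$ for small $\nu$. Every block whose value was changed now has a cheap value, so no $X_B^*$ has increased, and $X_B^*=0$ outside $D$. This proves (C2). ∎

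### 5.3 Long-Range Order of the Type

**Proposition 5.6.** *Consider the bilayer with $d\ge2$, or the single layer with $d\ge3$ and $h\le2$. Let $\mathcal F$ be two-well and $\kappa>0$. There is $L$ such that, for every sufficiently small $\nu$, the following holds for all large $R$ and $N$. If $(\beta,h)$ is $\nu$-close to some $g\in\mathcal F$, then for all $x,y\in\Lambda$,*
$$
\mathbb E\langle\Delta(M_x)\rangle\le\kappa,\qquad\mathbb E\big\langle\mathbf 1\{\varsigma(M_x)\ne\varsigma(M_y)\}\big\rangle\le\kappa .
$$
*The thresholds on $\nu,R,N$ do not depend on $\beta,h,g$.*

*Proof.* Take $\epsilon$ from Theorem 4.1 and $\lambda,L,K$ from Lemma 5.5. Then take $\delta$ from Theorem 4.1, applied with $\kappa/2$.

Let $w=C\nu L^d$ on typical cells and $w=C_\nu L^d$ on the others, with sufficiently large constants. By (12), condition (C3) holds if $\nu$ is small and then $R$ is large.

*The bilayer is symmetric.* The map $\iota$ preserves $\pi_\alpha$, inner products, $g$ and $\mathcal N$, and it exchanges $o_+(0)$ and $o_-(0)$. Write $F_D^s$ as an integral over the spins and the points $m_B$. Changing variables by $\iota$ gives $F_D^+=F_D^-$.

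*The single layer is regular.* Suppose first that one typical value of $\omega_j$ is replaced by another. At fixed letters, each block average moves by at most $10\nu$. So the interaction part of each $W_i$ changes by at most $C\nu L^d$.

In each block, the two lists of angles can be matched by a permutation with average displacement at most $2\nu^2$. The rule for choosing $m_B$ is permutation invariant, and the logarithm of the density of $\pi_\alpha$ is $\beta h$-Lipschitz in $\alpha$. Hence $P_B$ changes by at most $2h\nu^2$.

If either value of $\omega_j$ is atypical, it suffices to show that $|X_B|\le C_\nu$ in all cases. Every point of $\mathbb D$ is the average of $|B|$ unit vectors. So the event $|\bar\sigma_B-m|\le5\nu$ has Haar measure at least $(c\nu)^{|B|}$. The density of $\pi_\alpha$ is at least $e^{-2\beta h}$, and the bound follows.

Theorem 4.1 therefore gives $\mathbf P(\ell_i\ell_j=1)\ge1-\kappa/2$ for all cells $i,j$.

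The bound on $\Delta(M_x)$ follows from Lemma 5.3 and the two-well property. By Lemma 5.4, the fraction of sites in cell $i$ with $\varsigma_x\ne\ell_i$ is at most $C_LE_i$. Also,
$$
\mathbf 1\{\varsigma(M_x)\ne\varsigma_x\}\le C\big(|M_x-m_x|+\Delta(M_x)\big).
$$
Thus, by Lemma 5.3, the probability that $\varsigma(M_x)$ differs from the label of the cell of $x$ is at most $\kappa/4$ on average over $x$, once $\nu$ is small. Averaging over simultaneous translations of $x$ and $y$ completes the proof. ∎

## 6. Proofs of the Main Results

*Proof of Theorem 1.1.* Uniqueness of the minimizer shows that $m_\beta$ is continuous in $T\in[0,1]$. Choose $T_1<1/2$ such that $m_\beta^2\le\kappa/4$ for all $T\in[T_1,1]$.

By Proposition 2.1 and compactness, the family $\{g_T:0\le T\le T_1\}$ is two-well. Apply Proposition 5.6 with a small $\kappa'$. By Proposition 2.1, we can choose $h_0$ so that $(\beta,h)$ is $\nu$-close to $g_T$ for all $h\ge h_0$ and $\beta\ge1$.

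For $T\le T_1$ we have $|\Pi_x-m_\beta\,\varsigma(M_x)|\le2\Delta(M_x)$. Therefore
$$
|\mathbb E\langle\Pi_x\Pi_y\rangle-m_\beta^2|\le C\kappa'\le\kappa .
$$
For $T\in[T_1,1]$, Lemma 5.3 and compactness give $\mathbb E\langle|M_x|^2\rangle\le m_\beta^2+\kappa/2$, provided $\nu$ was chosen small enough. Since $|\Pi_x|\le|M_x|$, the required bound holds in this range too.

Now suppose that $m_\beta^2>\kappa$, and take a weak subsequential limit of the joint law of $(\alpha,\sigma)$. The limit is invariant under translations and under $\iota$. The Gibbs specification is local and continuous, so the conditional law given $\alpha$ is almost surely a Gibbs state.

The spatial average $\bar\Pi$ exists by the ergodic theorem, and $\mathbf E\bar\Pi^2\ge m_\beta^2-\kappa>0$. The probability $\mathbf P(\bar\Pi>0\mid\alpha)$ is a translation invariant function of $\alpha$, so it is almost surely constant. It is positive by symmetry. Conditioning on the tail event $\{\bar\Pi>0\}$ gives one Gibbs state, and its image under $\iota$ is the other. ∎

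*Proof of Theorem 1.2.* Put $e_*=1-m_*^2/(2h_*)$, and let $\kappa'$ be small. The family $\{\Phi_{h_*}\}$ is two-well by Proposition 2.2. Take $\nu\le\kappa'^2$ as in Proposition 5.6, and put $\eta=\nu^2/10$. For large $\beta$, the parameters $(\beta,h)$ are $\nu$-close to $\Phi_{h_*}$ whenever $|h-h_*|\le\eta$.

*The slopes on either side of $h_*$.* Apply Lemma 5.3 with $g=\Phi-\min\Phi$ and an arbitrarily small mesh in place of $\nu$. It shows that, uniformly for $h\le2$,
$$
f(\beta,h)\longrightarrow f_0(h):=\max_{y\in\mathbb D}\Big(\mathbb E|y+he^{i\alpha}|-\tfrac12|y|^2\Big)\qquad\text{as }R,\beta\to\infty .
$$
We have $f_0(h_*)=h_*$, and taking $y=0$ gives $f_0(h)\ge h$.

The function $\mathbb E|y+he^{i\alpha}|$ is convex and homogeneous of degree one in $(y,h)$. At $(m_*,h_*)$ its value is $h_*+m_*^2/2$ and its $y$-derivative is $m_*$. By Euler's identity its $h$-derivative there is $e_*$. Hence $f_0(h)\ge h_*+e_*(h-h_*)$. For large $R$ and $\beta$ we conclude that
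$$
\frac{f(\beta,h_*+\eta)-f(\beta,h_*)}\eta\ge1-\kappa',\qquad\frac{f(\beta,h_*)-f(\beta,h_*-\eta)}\eta\le e_*+\kappa' .\tag{14}
$$

*Intermediate slopes do not occur.* Fix $h$ with $|h-h_*|\le\eta$. Let a bar denote the average over $\Lambda$, and put $\mathcal O=\overline{\cos(\theta-\alpha)}$. Then
$$
\mathsf e:=-\mathcal H^{\rm RFXY}/|\Lambda|=\tfrac12\,\overline{\sigma\cdot M}+h\,\mathcal O .
$$
Let $\mathsf f_\Lambda(h)$ be the random quantity whose limit defines $f(\beta,h)$. The variational identity gives $\langle\mathsf e\rangle\ge\mathsf f_\Lambda$. Integrating over a sup-norm ball of radius $T$ around a maximizer gives $\max\mathsf e\le\mathsf f_\Lambda+CT\log\beta$. So for large $\beta$, $R$ and $\Lambda$,
$$
\mathbb E\langle|\mathsf e-h_*|\rangle\le C\kappa' .
$$

Next, $\overline{\sigma\cdot M}-\overline{|M|^2}=\overline{\sigma\cdot(M-JM)}$. By Lemma 5.3, this has mean absolute value at most $C\kappa'$. By Proposition 5.6, $\overline{|M|^2}$ is within $C\kappa'$ in $L^1$ of $m_*^2\mathbf 1\{\varsigma(M_0)=+1\}$. Combining these estimates gives
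$$
\limsup_\Lambda\ \mathbb E\big\langle\operatorname{dist}(\mathcal O,\{e_*,1\})\big\rangle\le C\kappa' .
$$

Suppose that $f$ is differentiable at $h$. For $v>0$ we have
$$
\big\langle\mathbf 1\{\mathcal O\ge t\}\big\rangle\le\exp\Big(\beta|\Lambda|\big(\mathsf f_\Lambda(h+v)-\mathsf f_\Lambda(h)-vt\big)\Big),
$$
and there is an analogous bound for the lower tail. These show that $\mathcal O\to\partial_hf$ in probability. Thus $\partial_hf$ lies within $C\kappa'$ of $\{e_*,1\}$ at every point of differentiability in $[h_*-\eta,h_*+\eta]$.

These points are dense and $\partial_hf$ is monotone. By (14), it takes values near both $e_*$ and $1$. It must therefore jump by at least $1-e_*-C\kappa'$ at some $h_c$ in this interval. Choosing $\kappa'$ small in terms of $\kappa$ completes the proof. ∎

## References

[AAV18] A. Asadi, E. Abbe, S. Verdú. Chaining mutual information and tightening generalization bounds. *NeurIPS* (2018).

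[AW90] M. Aizenman, J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. *Commun. Math. Phys.* 130 (1990).

[BCC06] M. Biskup, L. Chayes, N. Crawford. Mean-field driven first-order phase transitions in systems with long-ranged interactions. *J. Stat. Phys.* 122 (2006).

[BK88] J. Bricmont, A. Kupiainen. Phase transition in the 3d random field Ising model. *Commun. Math. Phys.* 116 (1988).

[BL91] B. Bollobás, I. Leader. Edge-isoperimetric inequalities in the grid. *Combinatorica* 11 (1991).

[CGFS86] F. Chung, R. Graham, P. Frankl, J. Shearer. Some intersection theorems for ordered sets and graphs. *J. Combin. Theory A* 43 (1986).

[CP96] M. Cassandro, E. Presutti. Phase transitions in Ising systems with long but finite range interactions. *Markov Process. Related Fields* 2 (1996).

[Cra11] N. Crawford. On random field induced ordering in the classical XY model. *J. Stat. Phys.* 142 (2011).

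[CZLZ25] Y. Chen, J. Zhou, R. Liu, H.-J. Zhou. The stability of long-range order in disordered systems: a generalized Ding–Zhuang argument. arXiv:2507.11445.

[DHP24] P. Dario, M. Harel, R. Peled. Quantitative disorder effects in low-dimensional spin systems. *Commun. Math. Phys.* 405 (2024).

[DI03] J. Dávila, R. Ignat. Lifting of BV functions with values in $S^1$. *C. R. Math. Acad. Sci. Paris* 337 (2003).

[DZ24] J. Ding, Z. Zhuang. Long range order for random field Ising and Potts models. *Comm. Pure Appl. Math.* 77 (2024).

[FFS84] D. Fisher, J. Fröhlich, T. Spencer. The Ising model in a random magnetic field. *J. Stat. Phys.* 34 (1984).

[GH96] M. Gingras, D. Huse. Topological defects in the random-field XY model and the pinned vortex lattice to vortex glass transition in type-II superconductors. *Phys. Rev. B* 53 (1996).

[GM07] T. Gobron, I. Merola. First-order phase transition in Potts models with finite-range interactions. *J. Stat. Phys.* 126 (2007).

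[IM75] Y. Imry, S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. *Phys. Rev. Lett.* 35 (1975).

[IW79] Y. Imry, M. Wortis. Influence of quenched impurities on first-order phase transitions. *Phys. Rev. B* 19 (1979).

[LMP99] J. Lebowitz, A. Mazel, E. Presutti. Liquid-vapor phase transitions for systems with finite-range interactions. *J. Stat. Phys.* 94 (1999).

[LP66] J. Lebowitz, O. Penrose. Rigorous treatment of the van der Waals–Maxwell theory of the liquid-vapor transition. *J. Math. Phys.* 7 (1966).

[Mat68] G. Matheron. *Modèle séquentiel de partition aléatoire.* Centre de Morphologie Mathématique (1968).

[Noe88] A. Noest. Associative memory in sparse phasor neural networks. *Europhys. Lett.* 6 (1988).

[Sax81] V. K. Saxena. *J. Phys. C* 14 (1981), L745.

[TT06] M. Tissier, G. Tarjus. Unified picture of ferromagnetism, quasi-long-range order, and criticality in random-field models. *Phys. Rev. Lett.* 96 (2006).

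[YC25] A. C. Yuan, N. Crawford. Infinite stability in disordered systems. arXiv:2504.11532.
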